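\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{Question}{Question}

\newcommand{\cf}{\emph{cf.} }
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\DeclareMathOperator{\Vol}{Vol}

\title{Singular fibres of associative fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a closed manifold with holonomy $G_2$ cannot be foliated by compact associative submanifolds, provided its $G_2$ structure has a deformation other than rescaling. Every associative fibration of such a manifold therefore has singular fibres, and we bound the size of the singular locus from below. When the holonomy is smaller than $G_2$, every foliation by compact associatives is parallel. The rigid case is reduced to a restricted family of topological types, which we do not exclude.
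\end{abstract}

\section{Introduction}

Exceptional holonomy offers three kinds of calibrated fibrations: \textbf{coassociative} and \textbf{associative} fibrations of $G_2$ manifolds, and \textbf{Cayley} fibrations of $Spin(7)$ manifolds. They are the analogues of the special Lagrangian fibrations of mirror symmetry \cite{Acharya}\cite{GYZ}\cite{LeeLeung}. On a closed manifold with full holonomy, one expects all of them to have \textbf{singular fibres}.

Two of the three cases are known. Baraglia \cite{Baraglia} proved that a closed manifold with holonomy $G_2$ is never a fibre bundle over a 3-manifold, which disposes of the coassociative case. Lin, Majewski and Rzemieniecki \cite{LMR} recently treated the Cayley case. They reduce it to two topological configurations, and exclude these by Seiberg--Witten theory for families. This leaves

\begin{Question}
Must every associative fibration of a closed manifold with holonomy $G_2$ have singular fibres?
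\end{Question}

Torsion-free $G_2$ structures on a closed 7-manifold $M$ have a smooth moduli space of dimension $b_3(M)$ \cite[Theorem 10.4.4]{Joyce}, and one direction in it is rescaling. If the holonomy is $G_2$, the universal cover $\tilde M$ is compact. We call $M$ \textbf{rigid} if $b_3(\tilde M)=1$, which implies $b_3(M)=1$. The gluing constructions of \cite{Joyce}\cite{Kovalev}\cite{CHNP}\cite{JK} give degenerating families of metrics, so the resulting manifolds are not rigid. We know of no rigid example.

\begin{thm}\label{main}
(\cf Section \ref{fullholonomy}) A closed 7-manifold with holonomy $G_2$ which is not rigid has no smooth foliation by compact associative submanifolds. In particular, it has no submersion with associative fibres.
\end{thm}

Since foliations are allowed, the singular fibres cannot all be multiple smooth fibres. Theorem \ref{main} is part of a classification which covers every holonomy group. We call a foliation \textbf{parallel} if the Levi-Civita connection preserves its tangent distribution.

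\begin{thm}\label{classification}
(\cf Section \ref{compactleaves}) Let $M$ be a closed connected 7-manifold with a torsion-free $G_2$ structure, foliated by compact associative submanifolds. Then one of the following holds.
\begin{enumerate}
\item The foliation is parallel. On a finite cover, it is either a fibration of $T^7$ by linear 3-tori or the projection $T^3\times K3\to K3$.
\item The holonomy is $G_2$ and $M$ is rigid. The generic leaf in $\tilde M$ is $S^3$ or a lens space, and the leaf space of $\tilde M$ is a 4-orbifold with negative definite intersection form. If the leaves are the fibres of a submersion, this leaf space is homeomorphic to $\#^b\,\CPb$ with $b=b_2(\tilde M)\geq 2$.
\end{enumerate}
\end{thm}

Once singular fibres are known to exist, one can ask

\begin{Question}
How many singular fibres must there be?
\end{Question}

By a \textbf{singular associative fibration} we mean a continuous map $\pi:M\to B$ to a closed connected smooth 4-manifold, together with a closed subset $\Delta\subset B$, such that $\pi$ is a smooth submersion with associative fibres outside $S=\pi^{-1}(\Delta)$. No local model is assumed along $S$. We write $\Hs^d$ for $d$-dimensional Hausdorff measure.

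\begin{thm}\label{size}
(\cf Section \ref{singularlocus}) Let $\pi:M\to B$ be a singular associative fibration of a closed 7-manifold with holonomy $G_2$.
\begin{enumerate}
\item If $\Hs^5(S)=0$, then every component of a smooth fibre has finite fundamental group.
\item If $\Hs^4(S)=0$ and $\Hs^2(\Delta)=0$, then $M$ is rigid.
\end{enumerate}
\end{thm}

The first statement needs no assumption on $b_3$. It applies to the associative $T^3$ fibrations considered by Lee and Leung \cite{LeeLeung}, and says that their singular fibres must fill a set of codimension at most two. The second statement shows that if $M$ is not rigid and the singular fibres are 3-dimensional, then there are infinitely many of them.

\begin{rmk}
These results fall short of a complete answer to the first Question, because we neither construct nor exclude the second alternative of Theorem \ref{classification}. In Section \ref{rigidcase} we give manifolds of that topological type which carry coclosed $G_2$ structures with smooth associative fibrations, and which satisfy all the cohomological constraints used here. Excluding them needs a further idea.
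\end{rmk}

The proofs are topological, and owe their strategy to the two papers quoted above. Testing the cohomology of the base against the Pontrjagin class and the definite form on $H^2(M)$ is the method of \cite{Baraglia} and \cite{LMR}. Controlling $H^1$ of the fibre by integrating a calibration along it is also done in \cite{LMR}, and goes back to Blanchard \cite{Blanchard} in K\"ahler geometry. Two features are special to the associative case. The Betti numbers of the fibre are determined by $b_1$, and the whole tangent bundle of $M$ is pulled back from the base.

Two \textbf{open problems} remain.
\begin{itemize}
\item Can an $S^3$ bundle or a lens space bundle over a definite 4-manifold carry a metric with holonomy $G_2$?
\item When the smooth fibres are spherical, can the discriminant be 1-dimensional?
\end{itemize}

\section{Associative Seifert fibrations}

This Section collects the facts about $G_2$ manifolds that we need, and then studies foliations by compact associatives. We allow the ambient manifold to be noncompact, because the results will be applied to covering spaces and to complements of singular fibres. Homology and cohomology have real coefficients throughout, and ambient manifolds are connected.

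\subsection{Linear algebra and holonomy}

On $\R^7=\R^3\oplus\R^4$, with coordinates $t_i$ and $x_a$, put
\[
\omega_1=dx_{12}+dx_{34},\quad \omega_2=dx_{13}-dx_{24},\quad \omega_3=-dx_{14}-dx_{23}.
\]
In the conventions of \cite{Joyce}, the orientation is $dt_{123}\wedge dx_{1234}$ and
\begin{equation}\label{model}
\phi=dt_{123}+\sum_i dt_i\wedge\omega_i,\qquad *\phi=dx_{1234}+\sum_{cyc}\omega_i\wedge dt_j\wedge dt_k.
\end{equation}
The group $G_2$ acts transitively on associative planes, so any associative plane $V$ can be taken to be $\R^3$. We orient $V$ by $\phi$ and $N=V^\perp$ by $*\phi$. Then $v\mapsto(\iota_v\phi)|_N$ is an isomorphism
\begin{equation}\label{selfdual}
V\simeq\Lambda^2_+N^*.
\end{equation}

Let $(M,\phi)$ be closed and torsion-free. We use three standard facts; see \cite[Section 10.2]{Joyce}, and \cite{FischerWolf} for the splitting.
\begin{enumerate}
\item[(H1)] A finite cover of $M$ is a Riemannian product $T^k\times Z$, with $Z$ closed and simply connected. Either $k=0$ and $Z$ has holonomy $G_2$, or $k=1$ and $Z$ has holonomy $SU(3)$, or $k=3$ and $Z$ is a K3 surface, or $k=7$. The holonomy of $M$ equals $G_2$ exactly when $k=0$.
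\item[(H2)] If $M$ is not flat, then $\int_M p_1(M)\wedge\phi<0$.
\item[(H3)] If the holonomy is $G_2$, then $\int_M x\wedge x\wedge\phi<0$ for all nonzero $x\in H^2(M)$.
\end{enumerate}

\subsection{The leaf space}\label{leafspace}

\begin{Def}
Let $M$ be a 7-manifold with a closed $G_2$ form $\phi$. An \textbf{associative Seifert fibration} is a smooth foliation of $M$ whose leaves are compact associative submanifolds with finite leaf holonomy groups.
\end{Def}

When $M$ is closed, the finiteness condition is automatic. Indeed, Edwards, Millett and Sullivan \cite{EMS} show that for an oriented foliation of a closed manifold by compact leaves, the leaf volumes are bounded if some closed form has positive integral over every leaf. Here $\phi$ is such a form. By Epstein \cite{Epstein}, bounded volume implies finite holonomy.

By Reeb stability, each leaf has a foliated neighbourhood $F\times_G D^4$. Here $G$ is a finite group acting freely on the closed connected 3-manifold $F$, and acting on $D^4$ through an embedding in $SO(4)$. Thus the leaf space $B$ is an oriented 4-orbifold. We write $\pi:M\to B$ for the projection and call $F$ the \textbf{generic leaf}.

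We replace $\pi$ by a fibre bundle in the usual way. Choose an orbifold metric on $B$ and let $Q$ be its oriented orthonormal frame bundle. This is a manifold on which $SO(4)$ acts with finite stabilisers. The corresponding frame bundle $P$ of the normal bundle $N\to M$ is an $SO(4)$-equivariant fibre bundle over $Q$, with fibre $F$. The Borel construction gives a fibre bundle
\begin{equation}\label{borel}
F\longrightarrow P\times_{SO(4)}ESO(4)\longrightarrow \hat B=Q\times_{SO(4)}ESO(4).
\end{equation}
Its total space is homotopy equivalent to $M$, and $H^*(\hat B)=H^*(B)$. When no leaf has holonomy, (\ref{borel}) is equivalent to $\pi$ itself.

We call the Seifert fibration \textbf{reduced} if $\hat B$ is simply connected, or equivalently if $\pi_1(F)\to\pi_1(M)$ is onto. In general the image of $\pi_1(F)$ is a normal subgroup, and it defines a covering $M'\to M$. Every leaf of $M$ is finitely covered by $F$, and the maps from $F$ lift to $M'$. So the lifted foliation is again an associative Seifert fibration with generic leaf $F$, and it is reduced. We call $M'$ the \textbf{reduced cover}.

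\begin{lem}\label{pontrjagin}
For any associative Seifert fibration,
\[
p_1(M)=\pi^*\big(2p_1(B)+2e(B)\big)\in H^4(M).
\]
In particular, if $p_1(M)\neq0$ then $M$ is compact.
\end{lem}

\begin{proof}
By (\ref{selfdual}) we have $TM\simeq\Lambda^2_+N\oplus N$, and $p_1(\Lambda^2_+N)=p_1(N)+2e(N)$. Since $N\simeq\pi^*TB$ as oriented bundles, the formula follows. The map $\pi$ is proper. So if $M$ is noncompact, then $B$ is a connected noncompact 4-orbifold, and $H^4(B)=0$.
\end{proof}

\subsection{The topology of the leaves}

\begin{lem}\label{leaves}
For a reduced associative Seifert fibration:
\begin{enumerate}
\item The map $\pi^*:H^*(B)\to H^*(M)$ is injective.
\item The restriction $H^1(M)\to H^1(F)$ is an isomorphism.
\item The group $\pi_1(F)$ is a central extension of $\pi_1(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
The fibres of (\ref{borel}) are oriented by $\phi$, so there is a fibre integration map $\pi_!$. By the projection formula,
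\begin{equation}\label{projection}
\pi_!\big(\pi^*x\cup[\phi]\big)=\Vol(F)\,x,\qquad x\in H^*(B).
\end{equation}
This proves the first claim. Since $\hat B$ is simply connected, the Serre spectral sequence gives an exact sequence
\[
0\to H^1(M)\to H^1(F)\to H^2(B)\xrightarrow{\pi^*}H^2(M),
\]
and the second claim follows from the first. Finally, the kernel of the surjection $\pi_1(F)\to\pi_1(M)$ is the image of $\pi_2(\hat B)$, which is central for any fibration.
\end{proof}

\begin{cor}\label{spherical}
If $M$ is simply connected, the generic leaf of any associative Seifert fibration is $S^3$ or a lens space.
\end{cor}

\begin{proof}
The fibration is reduced. By Lemma \ref{leaves}, $\pi_1(F)$ is abelian and $b_1(F)=0$, so $\pi_1(F)$ is finite. By Perelman's elliptisation theorem \cite{MorganTian}, $F$ is a spherical space form. A spherical space form with abelian fundamental group is $S^3$ or a lens space.
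\end{proof}

\section{Foliations of closed $G_2$ manifolds}\label{compactleaves}

We prove Theorem \ref{classification} by going through the four cases of (H1). The foliation lifts to any finite cover, so we assume $M=T^k\times Z$. Its reduced cover is a Riemannian product
\[
M'=T^r\times\R^{k-r}\times Z,
\]
where $r$ is the rank of the image of $\pi_1(F)$ in $\Z^k$. By Lemma \ref{leaves}, $b_1(F)=r$.

\subsection{The flat case}

Let $k=7$. Since $\int_F\phi>0$, we have $H^3(M')\neq0$, so $r\geq3$. On the other hand, $\pi_1(F)$ is a central extension of $\Z^r$ and hence nilpotent. A closed orientable 3-manifold with nilpotent fundamental group has $b_1\leq3$, because this group is finite, or $\Z$, or a central extension of $\Z^2$ by $\Z$ \cite{Thomas}. Therefore $r=3$ and $M'=T^3\times\R^4$.

The coordinate functions of $\R^4$ restrict to harmonic functions on any minimal submanifold. They are thus constant on each compact leaf, and the leaves are the tori $T^3\times\{pt\}$. This is the first alternative of the Theorem.

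\subsection{Reduction to a simply connected base}

From now on $k\in\{0,1,3\}$. By (H2) we have $p_1(Z)\neq0$, and hence $p_1(M')\neq0$. Lemma \ref{pontrjagin} then shows that $M'$ is compact, so $r=k$. After replacing $M$ by its finite cover $M'$, the fibration is reduced.

Poincar\'e duality on $F$ and on the closed oriented orbifold $B$ gives
\[
b_1(F)=b_2(F)=k,\qquad b_1(B)=b_3(B)=0.
\]
The Serre spectral sequence of (\ref{borel}) has $E_2^{p,q}=H^p(B)\otimes H^q(F)$. Together with the injectivity of $\pi^*$, this gives
\begin{equation}\label{betti}
b_2(B)\leq b_2(M)\leq b_2(B)+k,\qquad b_3(M)\leq 1+k\,b_2(B).
\end{equation}
Fibre integration also shows that the line $\pi^*H^4(B)$ is spanned by the Poincar\'e dual of $[F]$.

\subsection{Holonomy $SU(2)$ and $SU(3)$}

Let $k=3$, so that $H^2(M)=H^2(Z)\oplus H^2(T^3)$ has dimension $22+3$. By (\ref{betti}), the subspace $\pi^*H^2(B)$ has dimension at least 22. It therefore meets $H^2(Z)$ in a subspace of dimension at least 19. The intersection form of $Z$ has signature $(3,19)$, so its isotropic subspaces have dimension at most 3. Hence there is a class
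\[
x\in\pi^*H^2(B)\cap H^2(Z),\qquad x^2\neq0.
\]
It follows that $\pi^*H^4(B)=H^4(Z)$, so $[F]$ is a multiple of $[T^3\times\{pt\}]$.

On $T^3\times Z$ the form $\phi$ is given by (\ref{model}), with $\omega_i$ a hyperk\"ahler triple on $Z$. The closed forms $dt_i\wedge\omega_i$ have zero integral over $T^3\times\{pt\}$, and so
\[
\Vol(F)=\int_F\phi=\int_F dt_{123}.
\]
Thus the generic leaves are calibrated by $dt_{123}$, which means that they are tangent to the $T^3$ factor. Generic leaves are dense, so the same holds for all leaves. This is again the first alternative.

Let $k=1$. Then $b_2(M)=b_2(Z)$, and (\ref{betti}) gives $b_3(M)\leq b_2(Z)+1$. But the real and imaginary parts of the holomorphic volume form are independent in $H^3(Z)$, so
\[
b_3(M)=b_2(Z)+b_3(Z)\geq b_2(Z)+2.
\]
This case therefore does not occur.

\subsection{Holonomy $G_2$}\label{fullholonomy}

Let $k=0$, so that $M$ is now the universal cover of the original manifold. By (\ref{betti}) we have $b_3(M)\leq1$. Since $[\phi]\neq0$, equality holds and the manifold is rigid. This already proves Theorem \ref{main}.

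By Corollary \ref{spherical}, $F$ is $S^3$ or a lens space. For nonzero $x\in H^2(B)$ we have $\pi^*x\neq0$, so (H3) and (\ref{projection}) give
\[
\Vol(F)\int_Bx^2=\int_M(\pi^*x)^2\wedge\phi<0.
\]
Thus $B$ is negative definite, and $b_2(B)=b_2(M)=b$ by (\ref{betti}).

Suppose the original foliation comes from a submersion. Then no leaf has holonomy, either before or after lifting, so $B$ is a closed simply connected smooth 4-manifold. Its intersection form is diagonal by Donaldson's theorem \cite{Donaldson}, and it is homeomorphic to $\#^b\,\CPb$ by Freedman's theorem \cite{Freedman}. Finally, Lemma \ref{pontrjagin}, the signature theorem and (H2) give
\begin{equation}\label{p1value}
0>\int_Mp_1(M)\wedge\phi=\Vol(F)\big(6\sigma(B)+2\chi(B)\big)=\Vol(F)\,(4-4b).
\end{equation}
Hence $b\geq2$. This completes the proof of Theorem \ref{classification}.

\section{The size of the singular locus}\label{singularlocus}

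We now prove Theorem \ref{size}. Removing a small singular locus does not change the fundamental group, so Corollary \ref{spherical} applies to its complement. For the second statement, we compare the homology of this complement with that of $M$.

\subsection{Spherical fibres}

We recall a standard general position fact.

\begin{lem}\label{generalposition}
Let $X$ be a simply connected Riemannian $n$-manifold, and let $A\subset X$ be closed with $\Hs^{n-2}(A)=0$. Then $X\setminus A$ is connected and simply connected.
\end{lem}

\begin{proof}
Let $f:K\to X$ be a smooth map from an interval or a disc, with $f(\partial K)$ disjoint from $A$. Choose a map $\Phi:K\times\R^m\to X$ with $\Phi(\cdot,0)=f$ which is a submersion near $K\times\{0\}$. In that region $\Phi^{-1}(A)$ is locally contained in a product of $A$ with a Euclidean space of dimension at most $m+2-n$. It therefore has zero $\Hs^m$ measure, and its projection to $\R^m$ is a null set. So $\Phi(\cdot,v)$ misses $A$ for almost all small $v$. For small $v$, the boundary $\partial K$ stays in $X\setminus A$ throughout the perturbation.
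\end{proof}

Suppose $\Hs^5(S)=0$, and let $U\subset\tilde M$ be the preimage of $M\setminus S$. By Lemma \ref{generalposition}, $U$ is connected and simply connected. The map $U\to B\setminus\Delta$ is a proper submersion, so the components of its fibres form an associative Seifert fibration without holonomy. By Corollary \ref{spherical} these components are 3-spheres or lens spaces. They cover the components of the smooth fibres of $\pi$, which proves the first statement of Theorem \ref{size}.

\subsection{The third Betti number}

Suppose now that $\Hs^4(S)=0$ and $\Hs^2(\Delta)=0$. Lift $\pi$ to a map $\tilde M\to\tilde B$ of universal covers, and let $B^\circ\subset\tilde B$ be the preimage of $B\setminus\Delta$. By Lemma \ref{generalposition}, both $U$ and $B^\circ$ are connected and simply connected. The proper submersion $U\to B^\circ$ is therefore a fibre bundle with connected fibre $F$. Since $B^\circ$ is dense, the map $\tilde M\to\tilde B$ is onto, and $\tilde B$ is compact. We may thus assume that $M$ and $B$ are simply connected, with $U=M\setminus S$ and $B^\circ=B\setminus\Delta$.

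Consider the commutative diagram with exact rows
\[
\begin{array}{ccccccc}
H_4(M,U)&\xrightarrow{\ \partial\ }&H_3(U)&\longrightarrow&H_3(M)&\longrightarrow&H_3(M,U)\\[2pt]
\big\downarrow{\scriptstyle\pi_*}&&\big\downarrow{\scriptstyle\pi_*}&&\big\downarrow&&\\[2pt]
H_4(B,B^\circ)&\xrightarrow{\ \partial\ }&H_3(B^\circ)&\longrightarrow&H_3(B)=0.&&
\end{array}
\]

\begin{lem}\label{diagram}
In this diagram:
\begin{enumerate}
\item The group $H_3(M,U)$ vanishes.
\item The kernel of $\pi_*:H_3(U)\to H_3(B^\circ)$ is spanned by $[F]$.
\item The map $\pi_*:H_4(M,U)\to H_4(B,B^\circ)$ is onto.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\Hs^4(S)=0$, the compact set $S$ has covering dimension at most 3 \cite[Chapter VII]{HW}. Alexander--Lefschetz duality gives $H_3(M,U)\simeq\check H^4(S)=0$, which is the first claim. The fibre $F$ is a rational homology sphere by the previous subsection, so the second claim follows from the Gysin sequence.

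For the third claim, duality identifies $H_4(B,B^\circ)$ with $\check H^0(\Delta)$. This space is spanned by the indicator functions of the open and closed subsets $\Delta_1\subset\Delta$. Fix such a subset, and put $\Delta_2=\Delta\setminus\Delta_1$ and $S_i=\pi^{-1}(\Delta_i)$. We have splittings
\[
H_4(B,B^\circ)=\bigoplus_{i=1,2}H_4(B,B\setminus\Delta_i),\qquad H_4(M,U)=\bigoplus_{i=1,2}H_4(M,M\setminus S_i),
\]
which $\pi_*$ respects. The indicator function of $\Delta_1$ corresponds to the first component of the image of the fundamental class $[B]$.

Let $z\in H_4(M)$ be Poincar\'e dual to $[\phi]$. Pairing with a 4-form of integral one supported in $B^\circ$, we find $\pi_*z=\pm\Vol(F)[B]$. So the first component of the image of $z$ in $H_4(M,U)$ maps to a nonzero multiple of the required class.
\end{proof}

Take any class in $H_3(M)$. By the first part of the Lemma, it comes from some $y\in H_3(U)$. Since $H_3(B)=0$, the third part provides $w\in H_4(M,U)$ with $\pi_*y=\pi_*\partial w$. By the second part, $y-\partial w$ is a multiple of $[F]$. Now $\partial w$ maps to zero in $H_3(M)$, so $H_3(M)$ is spanned by $[F]$. Thus $b_3(M)=1$, which completes the proof of Theorem \ref{size}.

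\section{The rigid case}\label{rigidcase}

We finish by showing why the arguments above cannot remove the second alternative of Theorem \ref{classification}. Let $B=\#^b\,\CPb$, with any Riemannian metric. Let $\pi:M_b\to B$ be the bundle with fibre $SU(2)$ associated to the $SO(3)$ frame bundle of $\Lambda^2_+$ by the conjugation action. Equivalently, $M_b$ is the unit sphere bundle of $\R\oplus\Lambda^2_+$.

\begin{prop}
The manifold $M_b$ is simply connected, has $b_3=1$, and carries a coclosed $G_2$ structure for which all fibres of $\pi$ are associative. If $b\geq2$, there is a class $a\in H^3(M_b)$, positive on the fibres, such that the inequalities in (H2) and (H3) hold with $a$ in place of $[\phi]$.
\end{prop}

\begin{proof}
Choose local frames $\omega_1,\omega_2,\omega_3$ of $\Lambda^2_+$ as in (\ref{model}). The left invariant Maurer--Cartan form of the fibres, extended by zero on the horizontal spaces of the Levi-Civita connection, is a 1-form $\theta=(\theta_1,\theta_2,\theta_3)$ with values in $\pi^*\Lambda^2_+$. After multiplying $\theta$ by a nonzero constant, its structure equation reads
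\[
(d_\nabla\theta)_i=\theta_j\wedge\theta_k+R_i
\]
for cyclic $i,j,k$, where the $R_i$ are horizontal 2-forms coming from the curvature.

The 3-form $\tau=\sum\omega_i\wedge\theta_i$ is globally defined. The Levi-Civita connection has no torsion, so $d_\nabla\omega=0$, and therefore
\[
d\tau=\sum_{cyc}\omega_i\wedge\theta_j\wedge\theta_k+f\,\pi^*d\mathrm{Vol}_B
\]
for some function $f$ on $M_b$. Choose a constant $C$ with $C+f>0$, and put $s=(C+f)^{1/4}$. The closed 4-form
\[
C\,\pi^*d\mathrm{Vol}_B+d\tau=s^4\,\pi^*d\mathrm{Vol}_B+\sum_{cyc}(s^2\omega_i)\wedge(s^{-1}\theta_j)\wedge(s^{-1}\theta_k)
\]
has the shape of $*\phi$ in (\ref{model}), with the vertical space playing the role of $\R^3$. It defines the required coclosed structure.

The base and the fibre are simply connected, so $M_b$ is too. The bundle has a section, so there is a class $a\in H^3(M_b)$ with integral one over the fibres, and $H^*(M_b)=H^*(B)\oplus a\,H^*(B)$. In particular $b_3=1$, and every class of degree 2 is pulled back from the negative definite manifold $B$. This gives (H3). The computation (\ref{p1value}) uses only (\ref{selfdual}), and it gives $\langle p_1(M_b)\cup a,[M_b]\rangle=4-4b$, which is negative for $b\geq2$.
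\end{proof}

\end{document}
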